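\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\vide}{\emptyset}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Integral link homologies of finite type are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link homology is of finite type if its extension to singular links by iterated mapping cones is acyclic beyond a fixed number of double points. We prove that, over $\Z$ or over a finite field, such a homology depends only on the number of components, however the wall-crossing maps are chosen. The same holds over any field when the extension is invariant under isotopy. In these settings, no non-constant Vassiliev invariant of knots has a categorification of finite type. If both hypotheses are dropped, then linking numbers can be categorified, but the unknot still cannot be detected.
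\end{abstract}

\maketitle

\section*{Introduction}

A numerical link invariant $\lambda$ extends to links with transverse double points through the rule
\begin{equation}\label{eq:Vassiliev}
\lambda(L_\times)=\lambda(L_+)-\lambda(L_-).
\end{equation}
It is a \emph{Vassiliev invariant of order $n$} if this extension vanishes as soon as there are more than $n$ double points. By the work of Birman and Lin \cite{BL} and of Bar-Natan \cite{BN}, the Alexander and Jones polynomials can be expanded in series whose coefficients are Vassiliev invariants. These polynomials are the Euler characteristics of link Floer homology and of Khovanov homology, so one would like to expand the homologies in the same way.

N. Shirokova \cite{Sh} proposed a program for doing so. The difference in (\ref{eq:Vassiliev}) is replaced by the cone of a \emph{wall-crossing map} from the complex of $L_+$ to the complex of $L_-$. Several double points give an iterated cone, and a theory is of finite type when all cones with sufficiently many double points are acyclic. Wall-crossing maps were then constructed by B. Audoux for link Floer homology over $\Z$ \cite{Au}, by Shirokova and Webster for Khovanov--Rozansky homology \cite{SW}, and by Ito and Yoshida for Khovanov homology \cite{IY}. The search for finite type properties is the stated motivation of \cite{Au}.

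These homologies are not themselves of finite type, since their Euler characteristics are not. The program needs a supply of finite type theories with which to approximate them. We show that there is no such supply.

\begin{mainthm}\label{theo:Main}
Over $\Z$ or over a finite field, a link homology of finite type depends only on the number of components of the link.
\end{mainthm}

In particular, neither the Casson knot invariant nor the linking number is the Euler characteristic of such a homology. Theorem~\ref{theo:Main} assumes no functoriality and no locality. It does not even assume that the wall-crossing maps, or the homologies of singular links, are invariants. We now give the precise definitions.

\medskip

Links are oriented, lie in $S^3$ and have numbered components. The ground ring $R$ is $\Z$ or a field, and all chain complexes are $\Z$--graded and free over $R$.

A \emph{cube} on a finite set $X$ is a chain complex $(C,\partial)$ with a decomposition into graded modules
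$$
C=\bigoplus_{A\subset X}C_A,\qquad \partial(C_A)\subset\bigoplus_{B\supset A}C_B,
$$
such that each $C_A$, with the induced differential, has finitely generated total homology. For disjoint subsets $P,A\subset X$, the \emph{face}
$$
C(P;A)=\bigoplus_{Q\subset P}C_{A\cup Q}
$$
is a subquotient complex of $C$. We raise its grading by $|A|$ and denote its homology by $H(P;A)$. Faces with $P=\vide$ are called \emph{vertices}. We omit the braces around singletons. For $p\notin P\cup A$ there is, up to a shift, an exact sequence
\begin{equation}\label{eq:Exact}
0\longrightarrow C(P;A\cup p)\longrightarrow C(P\cup p;A)\longrightarrow C(P;A)\longrightarrow 0.
\end{equation}
Its connecting map
$$
f_p\colon H(P;A)\longrightarrow H(P;A\cup p)
$$
has degree zero and is the wall-crossing map at $p$. The cube has \emph{order $\le n$} if $H(P;A)=0$ whenever $|P|>n$. By (\ref{eq:Exact}), it is enough to check this for $|P|=n+1$.

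Let $L$ be a singular link and $X$ its set of double points. For $A\subset X$, we write $L_A$ for the link obtained by resolving the points of $A$ negatively and the other points positively.

\begin{defi*}
A \emph{link homology} $\cH$ is a link invariant with values in the isomorphism classes of finitely generated graded $R$--modules. It is \emph{of type $n$} if every singular link $L$ admits a cube of order $\le n$ on its set of double points such that $H(\vide;A)\cong\cH(L_A)$ for all $A$. It is \emph{of finite type} if it is of type $n$ for some $n$.
\end{defi*}

An iterated cone is a cube, whether the wall-crossing maps commute strictly or, as in \cite{Au}, up to coherent homotopies. Its faces are the complexes of the partial resolutions. Hence any theory defined by iterated cones which vanishes on links with $n+1$ double points is of type $n$. The cube is allowed to depend on a diagram, on orientations of the double points, or on any other choice. If there is a second grading preserved by the differential, our results can be applied in each degree separately, so finite generation is needed only degree by degree.

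\medskip

Theorem~\ref{theo:Main} uses the finiteness of the residue fields of $R$. Over other fields, this can be replaced by invariance. We call \emph{singular link homology} a choice of cubes which is invariant under isotopy and compatible with resolutions (Definition~\ref{defi:Singular}). Audoux's $\widehat{HFV}$ is an example.

\begin{mainthm}\label{theo:Invariant}
Consider a singular link homology over $\Z$ or over any field. If it vanishes on all links with more than $n$ double points, then it vanishes on all links with at least one double point, and all its wall-crossing maps are isomorphisms.
\end{mainthm}

The last statement shows that one of the two hypotheses is necessary. It also limits what can be gained by dropping both.

\begin{mainthm}\label{theo:Infinite}
Let $R$ be an infinite field.
\begin{enumerate}
\item[i)] Every integral polynomial of degree $\le n$ in the linking numbers is the Euler characteristic of a link homology of type $n$.
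\item[ii)] For every $n$, there is a non-trivial knot which no link homology of type $n$ distinguishes from the unknot.
\end{enumerate}
\end{mainthm}

We do not know whether, over an infinite field and without invariance, a homology of finite type can distinguish any two knots at all. Our results do not bear on the two conjectures of \cite{Au}, which predict acyclicity for particular singular links.

Twist sequences were used by Dean \cite{De} and Trapp \cite{Tr} to show that many numerical invariants are not Vassiliev invariants. We use them too, but our obstruction is not visible on Euler characteristics. It comes from the kernels of the wall-crossing maps. A long twist region provides many such maps with a common source, and two of them must have the same kernel. Once the first wall has been crossed, the second map becomes injective. Crossing many such walls then makes the homology larger than it can be.

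\medskip

Section~\ref{sec:Cubes} proves this growth property and describes the twist regions. Section~\ref{sec:Finite} combines them with Ramsey's theorem to prove Theorem~\ref{theo:Main}, together with its analogue for homology $3$--spheres. Section~\ref{sec:Fields} deals with arbitrary fields and proves Theorems~\ref{theo:Invariant} and \ref{theo:Infinite}~ii). Section~\ref{sec:Computations} computes the examples of Theorem~\ref{theo:Infinite}~i) and states a conjecture on the remaining case.

\section{Cube description for singular links}\label{sec:Cubes}

\subsection{Cubes of bounded order}

The formal manipulations of cubes used in this paper are familiar from Goodwillie's calculus \cite{Go}. We include the proofs.

A cube $C$ on $X$ gives smaller cubes in two ways.
\begin{description}
\item[Restriction] a face $C(Y;A)$ is a cube on $Y$. For a singular link, this amounts to resolving the points outside $Y$. If $C$ has order $\le s$, so do its restrictions.
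\item[Derivation] for $P\subset X$, the decomposition $C=\bigoplus_{A\subset X\setminus P}C(P;A)$ defines a cube $C^P$ on $X\setminus P$, whose faces are $C^P(Q;A)=C(P\cup Q;A)$. For a singular link, this amounts to keeping the points of $P$ singular. If $C$ has order $\le s$ and $|P|\le s$, then $C^P$ has order $\le s-|P|$.
\end{description}
Over a field, repeated use of (\ref{eq:Exact}) gives
\begin{equation}\label{eq:Bound}
\dim H(P;A)\le\sum_{Q\subset P}\dim H(\vide;A\cup Q).
\end{equation}

\begin{lemme}\label{lem:Order}
Let $C$ be a cube and $s\in\N$.
\begin{enumerate}
\item[i)] If $H(P;\vide)=0$ whenever $|P|>s$, then $C$ has order $\le s$.
\item[ii)] If $C$ has order $\le s$ and $|P|=s$, then all the maps $f_p\colon H(P;A)\to H(P;A\cup p)$ are isomorphisms. In particular $H(P;A)\cong H(P;\vide)$.
\end{enumerate}
\end{lemme}
\begin{proof}
For i), we show by induction on $|A|$ that $H(P;A)=0$ for all $P$ with $|P|>s$. If this holds for $A$, then the last two complexes in (\ref{eq:Exact}) are acyclic, and so is the first. For ii), the middle complex in (\ref{eq:Exact}) is acyclic.
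\end{proof}

For $p\notin A$, we set
$$
K_p(A)=\ker\big(f_p\colon H(\vide;A)\to H(\vide;A\cup p)\big).
$$

\begin{lemme}\label{lem:Transport}
In a cube of order $\le 1$, we have $K_p(A\cup q)=f_q\big(K_p(A)\big)$ for all distinct $p,q\notin A$.
\end{lemme}
\begin{proof}
Let $\pi$ be the projection which kills the summands $C_B$ with $p\in B$. It defines a morphism of exact sequences of complexes
$$
\begin{array}{ccccccccc}
0&\to&C(p;A\cup q)&\to&C(\{p,q\};A)&\to&C(p;A)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&C(\vide;A\cup q)&\to&C(q;A)&\to&C(\vide;A)&\to&0.
\end{array}
$$
Connecting maps are natural, so $f_q\circ\pi_*=\pi_*\circ f_q$ on $H(p;A)$. The long exact sequence of (\ref{eq:Exact}) gives
$$
K_p(A)=\pi_*H(p;A)\qquad\text{and}\qquad K_p(A\cup q)=\pi_*H(p;A\cup q).
$$
The result follows, since $f_q\colon H(p;A)\to H(p;A\cup q)$ is onto by Lemma~\ref{lem:Order}~ii).
\end{proof}

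\begin{prop}\label{prop:Growth}
Let $C$ be a cube of order $\le1$ over a field, and let $A$ be a set of $r$ points. Assume that $H(p;\vide)\neq0$ for all $p\in A$, and that the subspace $K_p(\vide)$ is the same for all $p\in A$. Then
$$
\dim H(\vide;A)\ge r-1.
$$
\end{prop}
\begin{proof}
Write $A=\{p_1,\dots,p_r\}$ and $A_i=\{p_1,\dots,p_i\}$. Let $i\ge2$. By Lemma~\ref{lem:Transport},
$$
K_{p_i}(A_1)=f_{p_1}\big(K_{p_i}(\vide)\big)=f_{p_1}\big(K_{p_1}(\vide)\big)=0.
$$
Applying the same lemma with $q=p_2,\dots,p_{i-1}$, we get $K_{p_i}(A_{i-1})=0$. So
$$
f_{p_i}\colon H(\vide;A_{i-1})\longrightarrow H(\vide;A_i)
$$
is injective. It is not bijective, because $H(p_i;A_{i-1})\cong H(p_i;\vide)\neq0$. The dimension therefore increases at each of the steps $i=2,\dots,r$.
\end{proof}

\subsection{Repeated double points}\label{ssec:Repeated}

Let $p$ be a double point of a singular link $L$. In a small cylinder around $p$, the link is the singular $2$--braid $\tau$ with one double point. The positive and negative resolutions of $\tau$ are the braids $\sigma$ and $\sigma^{-1}$. For $m\in\N$ and $j\in\Z$, let $L_{m,j}$ be the singular link obtained from $L$ by the substitution
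$$
\tau\ \longmapsto\ \sigma^{2j+1}(\sigma^{-1}\tau)^m.
$$
We call its $m$ new double points the \emph{copies} of $p$. They are ordered along the braid. We have $L_{1,0}=L$, and the positive and negative resolutions of $L$ at $p$ are $L_{0,0}$ and $L_{0,-1}$.

As in \cite{Au}, double points may carry an orientation of their tangent plane. In that case, all the factors $\sigma^{-1}\tau$ are taken to be translates of each other, oriented like $p$.

\begin{lemme}\label{lem:Copies}
Resolving any one copy of $p$ in $L_{m,j}$ gives $L_{m-1,j}$ if the resolution is positive, and $L_{m-1,j-1}$ if it is negative. The isotopies are supported in the cylinder. They preserve the order and the orientations of the remaining copies.
\end{lemme}
\begin{proof}
The factor $\sigma^{-1}\tau$ becomes $1$ or $\sigma^{-2}$. The full twist $\sigma^{-2}$ can be moved to the beginning of the word by rotating the preceding factors through $2\pi$ around the axis of the cylinder. This brings each of their double points back to itself, with its orientation.
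\end{proof}

\section{Link homologies of finite type}\label{sec:Finite}

\subsection{Definition}

We first isolate the algebraic structure which a twist region provides.

\begin{defi}
A \emph{ladder of order $n$} is a sequence $(M_j)_{j\in\Z}$ of finitely generated graded $R$--modules with the following property. For all $j\in\Z$ and $m\in\N$, there is a cube of order $\le n$ on a set with $m$ elements such that $H(\vide;A)\cong M_{j-|A|}$ for all $A$.
\end{defi}

No relation is required between the cubes attached to different pairs $(j,m)$.

\subsection{Statement}

\begin{theo}\label{theo:Ladder}
If $R$ is $\Z$ or a finite field, then all the modules of a ladder are isomorphic.
\end{theo}

We use the finite form of Ramsey's theorem \cite{Ra}. For all $n$ and $N$, there is an integer $m$ with the following property. If the subsets with at most $n$ elements of an $m$--element set are colored with two colors, then there is an $N$--element subset $Y$ such that the color of $P\subset Y$ depends only on $|P|$.

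\begin{proof}
After shifting the indices, it is enough to prove that $M_0\cong M_{-1}$. We may assume that the order $n$ is at least $1$. If $R$ is a finite field, let $\F=R$. If $R=\Z$, fix a prime $\ell$ and let $\F=\Z/\ell\Z$.

\smallskip
\emph{Choice of constants.} Let $d_j$ be the dimension of the homology with coefficients in $\F$ of a free complex with homology $M_j$. By the universal coefficient theorem, $d_j$ is finite and depends only on $M_j$. We set
$$
b_j=2^n\max\{d_j,d_{j-1},\dots,d_{j-n}\},\qquad r=b_0+2.
$$
Let $\nu$ be the number of subspaces of $\F^{b_r}$, which is finite. Put $N=n+r\nu$, and let $m$ be given by Ramsey's theorem for $n$ and $N$.

Choose a cube $C$ of order $\le n$ on $m$ points with $H(\vide;A)\cong M_{r-|A|}$. The cube $\overline C=C\otimes_R\F$ also has order $\le n$. We write $\overline H$ for the homologies of its faces. By (\ref{eq:Bound}),
\begin{equation}\label{eq:Level}
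\dim\overline H(P;A)\le b_{r-|A|}\qquad\text{for }|P|\le n.
\end{equation}
Color each set $P$ according to whether $\overline H(P;\vide)$ vanishes. Let $Y$ be a homogeneous set with $N$ elements. From now on, we replace $C$ by its restriction $C(Y;\vide)$.

\smallskip
\emph{The cube $\overline C$ has order $\le0$.} Suppose it does not. By Lemma~\ref{lem:Order}~i), there is a non-empty $P\subset Y$ with $\overline H(P;\vide)\neq0$. Let $s$ be the largest cardinality of such a set, so that $1\le s\le n$. By the same lemma, $\overline C$ has order $\le s$. By homogeneity, $\overline H(P;\vide)\neq0$ for every $s$--element set $P\subset Y$.

Now fix $P\subset Y$ with $s-1$ elements. The derived cube $\overline C^P$ has order $\le1$, and $\overline H(P\cup p;\vide)\neq0$ for all $p\in Y\setminus P$. The kernels of the maps
$$
f_p\colon\overline H(P;\vide)\longrightarrow\overline H(P;p),\qquad p\in Y\setminus P,
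$$
lie in a space of dimension at most $b_r$, so they take at most $\nu$ values. Since $Y\setminus P$ has at least $r\nu$ elements, it contains a set $A$ of $r$ points with the same kernel. Proposition~\ref{prop:Growth}, applied to $\overline C^P$, gives
$$
\dim\overline H(P;A)\ge r-1=b_0+1.
$$
This contradicts (\ref{eq:Level}).

\smallskip
\emph{Conclusion.} As $N\ge r+1$, we can choose $A\subset Y$ with $r$ elements and $p\in Y\setminus A$. We have just seen that $\overline H(p;A)=0$. If $R=\F$, this says that $f_p\colon H(\vide;A)\to H(\vide;A\cup p)$ is an isomorphism from $M_0$ to $M_{-1}$.

If $R=\Z$, it implies that the finitely generated group $H(p;A)$ is finite of order prime to $\ell$. So $f_p$ induces a graded isomorphism $M_0\otimes\Z_{(\ell)}\cong M_{-1}\otimes\Z_{(\ell)}$. Hence $M_0$ and $M_{-1}$ have the same rank and the same $\ell$--primary torsion in each degree. Since $\ell$ is arbitrary, they are isomorphic.
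\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
Let $\cH$ be of type $n$, and let $L$ be a link with exactly one double point. Set $M_j=\cH(L_{0,j})$. By Lemma~\ref{lem:Copies}, the resolution $(L_{m,j})_A$ is isotopic to $L_{0,j-|A|}$. The cubes of the links $L_{m,j}$ therefore make $(M_j)$ a ladder of order $n$. Theorem~\ref{theo:Ladder} gives
$$
\cH(L_+)=M_0\cong M_{-1}=\cH(L_-).
$$
Any two links with the same number of components are related by crossing changes, so they have isomorphic homologies.
\end{proof}

In \cite{Sh}, the program is also proposed for $3$--manifolds, where crossing changes are replaced by surgeries. Ohtsuki's definition \cite{Oh} suggests the following version. Let $\cH$ be an invariant of oriented integral homology $3$--spheres with values in finitely generated graded $R$--modules. We say that it is of type $n$ if, for every homology sphere $\Sigma$ and every link in $\Sigma$ with zero linking numbers, there is a cube of order $\le n$ on the set of its components with $H(\vide;A)\cong\cH(\Sigma_A)$. Here $\Sigma_A$ is the result of $(-1)$--surgery on the components in $A$.

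\begin{prop}
Over $\Z$ or over a finite field, such an invariant of homology spheres is constant.
\end{prop}
\begin{proof}
Let $K$ be a knot in $\Sigma$ and set $M_j=\cH\big(\Sigma_{1/j}(K)\big)$. In $\Sigma_{1/j}(K)$, take $m$ copies of the longitude of $K$, lying on distinct tori parallel to the boundary of the exterior of $K$. They have zero linking numbers, and the tori induce their Seifert framings. Surgery with coefficient $-1$ on $a$ of them changes the filling slope by $a$ Dehn twists along the longitude, and gives $\Sigma_{1/(j-a)}(K)$. So $(M_j)$ is a ladder, and $\cH$ is unchanged by $(\pm1)$--surgery on a knot. Every homology sphere is obtained from $S^3$ by a sequence of such surgeries.
\end{proof}

\begin{remarque}
Some compatibility between the double points has to be part of any definition of finite type. Indeed, let $\lambda$ be an integer-valued Vassiliev invariant. To a singular link $L$, assign a vector space of dimension $|\lambda(L)|$, placed in even or odd degree according to the sign of $\lambda(L)$. These spaces fit into $\Z/2\Z$--graded exact triangles, and they carry no more information than $\lambda$.
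\end{remarque}

\section{Arbitrary fields}\label{sec:Fields}

\subsection{Invariant extensions}

A chain map $\phi\colon C\to C'$ between two cubes on $X$ is an \emph{equivalence} if $\phi(C_A)\subset\bigoplus_{B\supset A}C'_B$ for all $A$, and if it induces quasi-isomorphisms on the vertices. By (\ref{eq:Exact}) and the five lemma, it then induces isomorphisms on all the $H(P;A)$, and these commute with the maps $f_p$. Two cubes are \emph{equivalent} if they are connected by a zigzag of equivalences.

\begin{defi}\label{defi:Singular}
A \emph{singular link homology} assigns a cube $C(L)$ on the set of double points to every singular link $L$ with oriented double points, in such a way that
\begin{enumerate}
\item[i)] isotopic links have equivalent cubes, the double points being identified by the isotopy;
\item[ii)] each restriction of $C(L)$ is equivalent to the cube of the corresponding partial resolution of $L$.
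\end{enumerate}
We denote the homology of $C(L)$ by $\cH(L)$.
\end{defi}

The equivalences are only required to exist, and need not be compatible with each other. A theory which ignores the orientations of double points is a special case. The complexes which define $\widehat{HFV}$ satisfy ii) by construction, and the maps which prove their invariance in \cite[Section~2.3]{Au} are equivalences in the above sense.

The next theorem says that a non-acyclic double point can be repeated as often as we like. We use the notation of Section~\ref{ssec:Repeated}; the link $L$ may have double points other than $p$.

\begin{theo}\label{theo:Persistence}
Let $\cH$ be a singular link homology over $\Z$ or over a field. Let $p$ be a double point of a link $L$ with $\cH(L)\neq0$. Then, for every $m\ge1$, there is $j\in\Z$ such that $\cH(L_{m,j})\neq0$.
\end{theo}
\begin{proof}
If $R=\Z$, we reduce modulo a prime for which $C(L)$ is still not acyclic. So we may assume that $R$ is a field.

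The statement holds for $m=1$, with $j=0$. Suppose that it holds for some $m\ge1$, but that $\cH(L_{m+1,j})=0$ for all $j$. By (\ref{eq:Exact}) and Lemma~\ref{lem:Copies}, we have $\cH(L_{m,j})\cong\cH(L_{m,j-1})$ for all $j$. Hence none of these spaces is zero. We set
$$
r=\dim\cH(L_{m-1,0})+2,\qquad e=\dim\cH(L_{m-1,r}),\qquad N=e^2+r,
$$
and we consider the cube $C$ of $L_{m-1+N,r}$. Let $p_1,\dots,p_N$ be the last $N$ copies of $p$, in order, and let $P$ be the set of all the other double points. The derived cube $C^P$ has order $\le1$, and $H(P\cup p_i;\vide)\cong\cH(L_{m,r})\neq0$ for all $i$.

Let $V=H(P;\vide)$, which has dimension $e$, and let $K_i\subset V$ be the kernel of $f_{p_i}$. Consider the decreasing sequence of vector spaces
$$
E_i=\{\phi\in\operatorname{End}(V)\mid\phi(K_t)\subset K_t\text{ for all }t\le i\},\qquad 0\le i\le N.
$$
Since $\dim E_0=e^2$, there is $i\le e^2$ such that $E_i=E_{i+1}$.

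Let $l>i$. Keep the points of $P\cup\{p_1,\dots,p_i,p_l\}$ singular and resolve the others positively. By Lemma~\ref{lem:Copies}, the result is $L_{m+i,r}$ whatever the value of $l$, and $p_l$ is its last copy of $p$. So the restrictions of $C$ for $i+1$ and for $l$ are equivalent. This gives an automorphism $\phi$ of $V$ such that
$$
\phi(K_t)=K_t\ \text{ for }t\le i,\qquad\phi(K_{i+1})=K_l.
$$
The first condition says that $\phi\in E_i=E_{i+1}$. Hence $\phi(K_{i+1})=K_{i+1}$, that is $K_l=K_{i+1}$.

The $r$ points of $A=\{p_{i+1},\dots,p_{i+r}\}$ thus have the same kernel. Proposition~\ref{prop:Growth}, applied to $C^P$, gives
$$
r-1\le\dim H(P;A)=\dim\cH(L_{m-1,0})=r-2,
$$
which is absurd.
\end{proof}

Theorem~\ref{theo:Invariant} follows by taking $m=n+1$. The assertion on wall-crossing maps then comes from (\ref{eq:Exact}).

\subsection{Acyclicity}

We now return to link homologies of finite type, with no invariance assumption, over an arbitrary field. The following lemma shows that a cube of bounded order with small vertices has few non-acyclic faces of the largest dimension.

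\begin{lemme}\label{lem:Transversal}
Let $C$ be a cube of order $\le s$ over a field, on a set $Y=Y_1\sqcup\dots\sqcup Y_s$. Assume that $\dim H(\vide;A)\le d$ for all $A$. Then
$$
\sum_P\dim H(P;\vide)\le2^sd,
$$
where $P$ runs over the transversals, i.e. the sets with exactly one point in each $Y_i$.
\end{lemme}
\begin{proof}
For $P\subset P'$, the projection $C(P';\vide)\to C(P;\vide)$ is a chain map, and these projections form a commutative diagram. For $A\subset Y$, let
$$
D(A)=\bigoplus_{P\subset A}C(P;\vide)
$$
be the total complex of the part of this diagram indexed by the subsets of $A$, with the usual shifts and signs.

The module $C_Q$ appears in $D(A)$ once for each $P$ with $Q\subset P\subset A$, and the differential never decreases $Q$. For the filtration by $|Q|$, the piece indexed by $Q$ is the tensor product of $C_Q$ with $|A\setminus Q|$ copies of the cone of the identity of $R$. It is acyclic unless $Q=A$. Hence
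$$
\dim H_*\big(D(A)\big)=\dim H(\vide;A)\le d.
$$

Let $D_i(A)$ be the quotient of $D(A)$ formed by the summands for which $P$ meets each of $Y_1,\dots,Y_i$. We have $D_0(A)=D(A)$, and there are exact sequences
$$
0\longrightarrow D_{i-1}(A\setminus Y_i)\longrightarrow D_{i-1}(A)\longrightarrow D_i(A)\longrightarrow0.
$$
By induction, $\dim H_*\big(D_s(Y)\big)\le2^sd$.

The transversals are the minimal sets occurring in $D_s(Y)$. So the direct sum of their complexes $C(P;\vide)$ is a subcomplex of $D_s(Y)$. The quotient is filtered by complexes $C(P;\vide)$ with $|P|>s$, which are acyclic. This proves the lemma.
\end{proof}

A knot $J$ is \emph{$k$--adjacent to the unknot} if it has a diagram with $k$ marked crossings such that changing any non-empty set of them gives the unknot. For every $k$, there are non-trivial knots with this property \cite{AK,HL}. Theorem~\ref{theo:Infinite}~ii) is therefore a consequence of the following proposition.

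\begin{prop}\label{prop:Adjacent}
Let $\cH$ be a link homology of type $n$ over a field. If $J$ is $(n+1)$--adjacent to the unknot $U$, then $\cH(J)\cong\cH(U)$.
\end{prop}
\begin{proof}
Make the $n+1$ marked crossings singular. This gives a singular knot $S$ such that one resolution, which we call special, is $J$, and all the others are $U$. Let $d=\dim\cH(U)$. Let $L$ be a connected sum of more than $\sum_{s=1}^ns2^sd$ copies of $S$, and choose a cube of order $\le n$ for $L$.

To \emph{remove} a summand means to fix a non-special resolution of it and to restrict the cube accordingly. We claim that, if the current cube has order $\le s$ with $1\le s\le n$, then it can be brought to order $\le s-1$ by removing at most $s2^sd$ summands.

Call an $s$--element set $P$ \emph{essential} if $H(P;A)\neq0$. By Lemma~\ref{lem:Order}~ii), this does not depend on $A$. Choose a maximal family $P_1,\dots,P_k$ of essential sets such that no summand meets two of them, and let $Y$ be their union. Each summand has $n+1>s$ double points, so one of them lies outside $Y$. Resolve all the points outside $Y$ in the way opposite to the special resolution. All the vertices of the resulting cube on $Y$ correspond to the unknot. We can split $Y$ into $s$ parts so that each $P_i$ is a transversal, and Lemma~\ref{lem:Transversal} then gives $k\le2^sd$.

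Now remove the summands which meet $Y$. There are at most $sk$ of them. By maximality, no essential set is left, and the claim is proved.

We apply the claim for $s=n,\dots,1$. At least one summand survives, and the final cube has order $\le0$. All its vertices therefore have isomorphic homologies. Both $J$ and $U$ occur among them.
\end{proof}

\section{Computations}\label{sec:Computations}

In this section, $R$ is an infinite field. For $u\in\Z$, let $R(x)_{<u}$ be the space of rational functions of degree less than $u$, including $0$. Consider the complex
$$
W_u=\Big(R[x]\longrightarrow R(x)/R(x)_{<u}\Big),
$$
placed in degrees $1$ and $0$, whose differential is induced by the inclusion. Since $R(x)=R[x]\oplus R(x)_{<0}$, its homology has the following bases.
$$
\begin{array}{|c|c|c|}
\hline
&H_1(W_u)&H_0(W_u)\\
\hline
u>0&1,x,\dots,x^{u-1}&\vide\\
u=0&\vide&\vide\\
u<0&\vide&x^{-1},x^{-2},\dots,x^{u}\\
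\hline
\end{array}
$$
Its Euler characteristic is $-u$. For $c\in R$, multiplication by $x-c$ is a chain map $W_u\to W_{u+1}$. It is bijective in degree $0$ and injective in degree $1$, so its cone is quasi-isomorphic to $R[x]/(x-c)$.

\begin{proof}[Proof of Theorem~\ref{theo:Infinite}~i)]
Let $\lk$ be the linking number of two given components. For a regular link, we set $\cH(L)=H_*\big(W_{-\lk(L)}\big)$. Its Euler characteristic is $\lk(L)$.

Let $L$ be a singular link. Choose pairwise distinct scalars $c_p\in R$ for the double points $p$ between the two given components. To $A$, we attach the complex $W_{-\lk(L_A)}$. To the inclusion $A\subset A\cup p$, we attach multiplication by $x-c_p$ if $p$ lies between the two components, and the identity otherwise. These maps commute, so the total complex of the diagram is a cube. Every two-dimensional face is acyclic: either one of its maps is the identity, or it is quasi-isomorphic to the cone of $x-c_q$ acting on $R[x]/(x-c_p)$. So $\cH$ is of type $1$.

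For a monomial of degree $e\ge1$ in the linking numbers, take the $e$ corresponding diagrams and form their tensor product vertex by vertex. The map at $p$ is a composite of $e$ commuting maps, each of which acts on a single factor. The cone of a composite is, up to quasi-isomorphism, an extension of the cones of its factors. Hence a face indexed by $P$ is an iterated extension of total complexes in which each $p\in P$ acts on a single factor. If $|P|>e$, two points act on the same factor, and such a complex is acyclic by the K\"unneth formula. So the monomial is the Euler characteristic of a homology of type $e$.

The constant $1$ is realized by $R$ with identity maps. Direct sums and shifts then give all integral polynomials.
\end{proof}

This example shows exactly where the proofs of Theorems~\ref{theo:Main} and \ref{theo:Invariant} use their hypotheses. When the linking number is $2$, the homology is the plane with basis $x^{-1},x^{-2}$. The kernel of the wall-crossing map at $p$ is the line spanned by $x^{-1}+c_px^{-2}$. In a twist region with $m$ double points, the construction uses $m$ distinct lines of this plane. A finite field does not have enough lines, and invariance under isotopy forces some of them to coincide.

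The homologies of this section are constant on knots. Together with Proposition~\ref{prop:Adjacent}, they suggest the following statement, which we have not been able to prove.

\begin{conjecture}
Over any field, a link homology of finite type takes the same value on all knots.
\end{conjecture}

\begin{thebibliography}{SW07}

\bibitem[AK02]{AK}
N. Askitas and E. Kalfagianni, \emph{On knot adjacency}, Topology Appl. \textbf{126} (2002), 63--81.

\bibitem[Au07]{Au}
B. Audoux, \emph{Singular link Floer homology}, arXiv:0705.2377.

\bibitem[BN95]{BN}
D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem[BL93]{BL}
J. S. Birman and X.-S. Lin, \emph{Knot polynomials and Vassiliev's invariants}, Invent. Math. \textbf{111} (1993), 225--270.

\bibitem[De94]{De}
J. Dean, \emph{Many classical knot invariants are not Vassiliev invariants}, J. Knot Theory Ramifications \textbf{3} (1994), 7--10.

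\bibitem[Go92]{Go}
T. G. Goodwillie, \emph{Calculus II: analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.

\bibitem[HL02]{HL}
H. Howards and J. Luecke, \emph{Strongly $n$-trivial knots}, Bull. London Math. Soc. \textbf{34} (2002), 431--437.

\bibitem[IY19]{IY}
N. Ito and J. Yoshida, \emph{Crossing change on Khovanov homology and a categorified Vassiliev skein relation}, arXiv:1911.09308.

\bibitem[Oh96]{Oh}
T. Ohtsuki, \emph{Finite type invariants of integral homology $3$-spheres}, J. Knot Theory Ramifications \textbf{5} (1996), 101--115.

\bibitem[Ra30]{Ra}
F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem[Sh07]{Sh}
N. Shirokova, \emph{On the classification of Floer-type theories}, arXiv:0704.1330.

\bibitem[SW07]{SW}
N. Shirokova and B. Webster, \emph{Wall-crossing morphisms in Khovanov--Rozansky homology}, arXiv:0706.1388.

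\bibitem[Tr94]{Tr}
R. Trapp, \emph{Twist sequences and Vassiliev invariants}, J. Knot Theory Ramifications \textbf{3} (1994), 391--405.

\end{thebibliography}

\end{document}
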